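\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathcal R}
\def\A{\mathcal A}
\def\LL{\mathcal L}

\begin{document}

\title[Conformality of subdivision rules is undecidable]{Conformality of finite subdivision rules \\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can determine whether a finite subdivision rule is conformal in the sense of Cannon. This holds even for rules with bounded valence, mesh approaching $0$ and $28$ quadrilateral tile types. The method is to attach a graph to each level of the subdivision and to control those of its components which run across a tile. Although these components lie side by side in the plane, their evolution can simulate any Turing machine. We also show that the non-conformal rules cannot be recognized by finite obstructions.
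\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and some notations}
\text{ }

Cannon's combinatorial Riemann mapping theorem \cite{Can} gives conditions under which a sequence of tilings determines a quasiconformal structure on a surface. Such sequences are called conformal. Cannon and Swenson \cite{CS} reduced Cannon's conjecture on hyperbolic groups to the conformality of a certain sequence of covers. Cannon, Floyd and Parry \cite{CFP99, CFP01} studied finite subdivision rules as a model for this situation, and the basic problem of their theory is to determine which rules are conformal. They gave sufficient conditions, among them dihedral or rotational symmetry for rules with one tile type \cite{CFP01, CFP06}. When the subdivision complex is a sphere, conformality is tied to realization by a rational map \cite{CFKP}. In that setting one has Thurston's obstructions \cite{DH}, and equivalence to a rational map is decidable by Bonnot, Braverman and Yampolsky \cite{BBY}.

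We recall the definitions from \cite{CFP01}. A \emph{finite subdivision rule} $\RR$ consists of a finite $2$-complex $S_\RR$ assembled from polygons (the \emph{tile types}), a subdivision $\RR(S_\RR)$, and a cellular map $\RR(S_\RR)\to S_\RR$ which is a homeomorphism on each open cell. As an input to an algorithm, it is the finite list describing how each edge and each tile type is cut into labelled cells. An \emph{$\RR$-complex} is a complex $X$ of polygons with a cellular map to $S_\RR$ of the same kind. It inherits subdivisions $\RR^k(X)$, whose $2$-cells we call the \emph{level-$k$ tiles}. The rule has \emph{bounded valence} if the valences in $\RR^k(S_\RR)$ are bounded independently of $k$. It has \emph{mesh approaching $0$} if the diameters of the level-$k$ tiles of $S_\RR$ tend to $0$.

By a \emph{surface} we mean an $\RR$-complex $X$ of bounded valence which is a $2$-manifold. A \emph{ring} is a closed annulus $R$ in its interior. Give the level-$k$ tiles meeting $R$ weights $\rho\geqslant0$, not all zero. The length of a curve is the total weight of the tiles that it meets. We use three quantities.
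\begin{itemize}
\item $A(\rho)$ is the sum of the squares of the weights.
\item $H(\rho)$ is the least length of a curve in $R$ joining the two boundary circles.
\item $C(\rho)$ is the least length of a simple closed curve in $R$ separating them.
\end{itemize}
The \emph{moduli} of $R$ are
\[ M_k(R)=\sup_\rho \frac{H(\rho)^2}{A(\rho)}, \qquad m_k(R)=\inf_\rho\frac{A(\rho)}{C(\rho)^2}. \]
The sequence $\{\RR^k(X)\}$ is \emph{conformal} if the following two axioms hold.
\begin{enumerate}[(I)]
\item There is $K>0$ such that for every ring $R$ there is $r>0$ with $m_k(R),M_k(R)\in[r,Kr]$ for all large $k$.
\item Given an interior point $x$, a neighborhood $U$ of $x$ and $J>0$, some ring in $U$ surrounds $x$ and has both moduli greater than $J$ for all large $k$.
\end{enumerate}
The rule $\RR$ is \emph{conformal} if this is the case for every surface $X$.

\begin{question}\label{q:main}
Is there a procedure which determines whether a given finite subdivision rule, with bounded valence and mesh approaching $0$, is conformal? Failing that, is non-conformality always witnessed by a finite obstruction, as in Thurston's theorem?
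\end{question}

We answer both parts in the negative. Our starting point is the work of Xiao \cite{Xiao} on fractal squares. He records the contacts among the pieces at successive levels in finite graphs. He shows that when a disconnected fractal square has finitely many components, these run across the square and are ordered from one side to the other, and that two levels of graphs then determine their number. We keep the graphs and the ordered crossing components, but use them in the opposite direction. We prescribe how the crossings evolve from level to level, and read the moduli from their number.

For fractal squares, total disconnectedness can also be detected at a finite level and is decidable; see Xi and Xiong \cite{XX} and Lau, Luo and Rao \cite{LLR}. Undecidable problems about self-affine sets were found by Dube \cite{Dube} and by Jolivet and Kari \cite{JK}. We know of no earlier undecidability result for conformality.

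\subsection{Construction of graphs and statement of results}
\text{ }

Our rules are built from the following data.

\begin{de}
An \emph{ordered automaton} $\A$ consists of a finite set $S$, a finite linearly ordered alphabet $\Sigma$, an odd integer $L\geqslant3$, and for each $g\in S$
\begin{enumerate}[(1)]
\item a strictly increasing partial map $\sigma\mapsto\sigma\cdot g$ from $\Sigma$ to $\Sigma$;
\item a word $g|_\sigma\in S^L$ for each $\sigma$ at which this map is defined.
\end{enumerate}
\end{de}

Words over $S$ act by applying their letters from left to right. We extend the partial action to $\Sigma^k$ by the recursion
\begin{equation}\label{eq:rec}
(\sigma\xi)\cdot g=(\sigma\cdot g)\,\bigl(\xi\cdot g|_\sigma\bigr), \qquad \sigma\in\Sigma,\ \xi\in\Sigma^{k-1},
\end{equation}
where the left side is defined exactly when the right side is. The empty word over $\Sigma$ is fixed by every $g$. Recursions of this form, with permutations in place of partial maps, define the functionally recursive groups of Brunner and Sidki \cite{BS}.

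\smallskip
\noindent\textbf{Construction of the rule $\RR(\A)$}. Identify $\Sigma$ with $\{1,\ldots,m\}$ and put $N=2m+1$. The subdivision complex has one vertex and one oriented edge. Each edge is cut into $N$ subedges, which inherit its orientation and are numbered along it. Subedge number $2\sigma$ is called \emph{port $\sigma$}. Distinct ports are disjoint, and no port contains an endpoint of the edge. All tile types are squares, and they are of two kinds.

There are $16$ \emph{plain} types, one for each way to orient the four sides. A plain tile is cut into an $N\times N$ grid of plain tiles.

For each $g\in S$ there is a \emph{cable} type $t_g$. Its horizontal sides point to the right. Its vertical sides point upward and are called its left and right \emph{ends}. Whenever $\sigma\cdot g$ is defined, we draw in $t_g$ a \emph{lane} from port $\sigma$ of the left end to port $\sigma\cdot g$ of the right end. The lane is a row of $L$ cable tiles whose types spell $g|_\sigma$, the right end of each being the left end of the next. It meets $\partial t_g$ only in the two ports. Since the map $\sigma\mapsto\sigma\cdot g$ is increasing, the lanes can be drawn pairwise disjoint.

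The rest of $t_g$ consists of polygons, each with an even number $2h$ of edges because $L$ and $N$ are odd. Line each polygon with a collar of $2h$ squares. Cut the remaining $2h$-gon into $h$ squares by joining its center to alternate vertices. All these squares are plain. Edges which have no orientation yet are oriented arbitrarily, and this fixes the types of the plain subtiles.

\smallskip
\noindent\textbf{Construction of the graph $G_k(X)$}. Let $X$ be a surface for $\RR(\A)$, for instance a tile type. The vertices of the \emph{level-$k$ graph} $G_k(X)$ are the cable tiles of level $k$, and two of them are joined when they intersect. A \emph{crossing} of $t_g$ at level $k$ is a component of $G_k(t_g)$ which meets both ends of $t_g$. We denote the number of these crossings by $c_k(g)$.

\begin{theorem}\label{thm:1}
For every ordered automaton $\A$, the rule $\RR(\A)$ has bounded valence and can be realized with mesh approaching $0$. Moreover:
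\begin{enumerate}[(1)]
\item if there is $k$ such that $c_k(g)=0$ for all $g\in S$, then $\RR(\A)$ is conformal;
\item if $\sup_k c_k(g)/L^k=\infty$ for some $g\in S$, then $\RR(\A)$ is not conformal.
\end{enumerate}
\end{theorem}

We shall see that no algorithm can tell these two cases apart. This gives our main result.

\begin{theorem}\label{thm:2}
It is undecidable whether a finite subdivision rule is conformal. This remains true for rules with bounded valence, mesh approaching $0$, one edge type and $28$ quadrilateral tile types.
\end{theorem}

The second part of Question~\ref{q:main} is answered as follows.

\begin{theorem}\label{thm:3}
Among the rules in Theorem~\ref{thm:2}, the non-conformal ones do not form a recursively enumerable set. Hence there is no system of finite, effectively checkable obstructions such that a rule is non-conformal exactly when it has one of them.
\end{theorem}

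Section 2 contains the proof of Theorem~\ref{thm:1}. In Section 3 we show how the level-$k$ graphs can keep track of two stacks. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section 4, and Section 5 collects some remarks and questions.

\section{Proof of Theorem~\ref{thm:1}}

We need two results of Cannon, Floyd and Parry.

\begin{fact}[\cite{CFP01}]\label{fact:mesh}
Suppose that a rule has bounded valence, that every edge is properly subdivided, and that no subtile of a tile type meets two disjoint edges of that type. Then the rule can be realized, with the same combinatorial data, so that its mesh approaches $0$.
\end{fact}

\begin{fact}[\cite{CFP99}; see also \cite{CFP01}]\label{fact:zero}
Let $\RR$ have bounded valence and mesh approaching $0$, and let $X$ be a surface. Then $\{\RR^k(X)\}$ is conformal if and only if it satisfies \emph{Axiom 0}: for each interior point $x$ and each neighborhood $U$ of $x$, some ring $R\subset U$ surrounds $x$ and has moduli $m_k(R)$ bounded away from $0$.
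\end{fact}

Throughout this section $\RR=\RR(\A)$.

\begin{lemma}\label{lem:mesh}
The rule $\RR$ satisfies the hypotheses of Fact~\ref{fact:mesh}.
\end{lemma}
\begin{proof}
A corner of a plain tile lies in one subtile, and a corner of a cable tile lies in two. All of these subtiles are plain. So the number of tile corners at a vertex at most doubles in the first subdivision after the vertex appears, and it is constant from then on. New vertices have bounded valence, since there are finitely many tile types.

A subtile in a grid or in a lane cannot meet two opposite sides, as $N,L\geqslant3$. A collar square meets $\partial t_g$ only within its outer edge. That edge is either a subedge of $\partial t_g$ or has at most one point on $\partial t_g$, so it does not meet two opposite sides. The remaining subtiles miss $\partial t_g$.
\end{proof}

From now on we take a realization with mesh approaching $0$.

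\begin{lemma}\label{lem:contact}
Let $k\geqslant1$.
\begin{enumerate}[(1)]
\item In any surface $X$, two level-$k$ cable tiles which intersect have an end in common. In particular, all degrees in $G_k(X)$ are at most $2$.
\item In $t_g$, this common end is the left end of one tile and the right end of the other. A level-$k$ cable tile meets $\partial t_g$ only if its left end lies in the left end of $t_g$, or its right end lies in the right end of $t_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The parent of a cable tile is a cable tile. Two intersecting cable tiles are therefore consecutive in a lane, or else they meet on the boundaries of their parents. In the second case each of them meets that boundary in a port, which is one of its ends. Ports contain no vertex of the previous level, and two ports of an edge are equal or disjoint. This proves (1).

Statement (2) holds for $k=1$ by construction. It passes from $k$ to $k+1$ because, in every cable tile, the ports on the left end are left ends of subtiles and the ports on the right end are right ends of subtiles.
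\end{proof}

For an edge $e$ and a word $\xi=\sigma_1\cdots\sigma_k$, the subedge of $e$ with \emph{address} $\xi$ is obtained by taking port $\sigma_1$ of $e$, then port $\sigma_2$ of that port, and so on.

\begin{lemma}\label{lem:cross}
The crossings of $t_g$ at level $k$ correspond bijectively to the words $\xi\in\Sigma^k$ for which $\xi\cdot g$ is defined. The crossing corresponding to $\xi$ is a path of $L^k$ tiles. It starts at address $\xi$ on the left end and finishes at address $\xi\cdot g$ on the right end.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By Lemma~\ref{lem:contact}, a crossing is a path which always passes from the right end of a tile to the left end of the next. It starts at some address $\sigma\xi'$ and stays in the lane beginning at port $\sigma$. This lane exists exactly when $\sigma\cdot g$ is defined.

Write $g|_\sigma=g_1\cdots g_L$. The path reaches the right end of $t_g$ if and only if it crosses the $L$ tiles of the lane in turn, at level $k-1$ inside each. Consecutive tiles give the same orientation to their common end, so they use the same addresses on it. By the induction hypothesis, the path gets through exactly when $\xi'\cdot g_1\cdots g_L$ is defined. It then has $L\cdot L^{k-1}$ tiles and finishes at address $(\sigma\cdot g)(\xi'\cdot g|_\sigma)$. Now apply \eqref{eq:rec}.
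\end{proof}

For a surface $X$, let $Q_k$ be the union of the level-$k$ cable tiles. These closed sets decrease, and we put $F=\bigcap_k Q_k$.

\begin{lemma}\label{lem:dust}
If $c_k(g)=0$ for some $k$ and all $g\in S$, then $F$ is totally disconnected.
\end{lemma}
\begin{proof}
Fix $j\geqslant1$. A component of $G_{j+k}(X)$ is a path or a cycle, by Lemma~\ref{lem:contact}(1). Break it into maximal runs lying in a single level-$j$ tile. Suppose that some run is both preceded and followed by another run. Then it enters and leaves through the boundary of its level-$j$ tile, and by Lemma~\ref{lem:contact}(2) it is a crossing of that tile. This contradicts the hypothesis. So there are at most two runs.

Hence each component of $Q_{j+k}$, and so each component of $F$, lies in the union of two intersecting level-$j$ tiles. Since $j$ is arbitrary and the mesh approaches $0$, the components of $F$ are points.
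\end{proof}

Both parts of Theorem~\ref{thm:1} rest on the same estimate. Suppose that each of $a$ curves in a ring meets at most $b$ tiles of some level, and that no such tile meets two of the curves. By the Cauchy--Schwarz inequality, their total length is at most $(abA(\rho))^{1/2}$. So one of them satisfies
\begin{equation}\label{eq:cs}
(\text{length})^2\leqslant \frac{b}{a}\,A(\rho).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The first assertion follows from Lemma~\ref{lem:mesh} and Fact~\ref{fact:mesh}.

(1) We verify Axiom 0. Let $x$ be an interior point of a surface $X$, and let $U$ be a closed disk neighborhood of $x$. By Lemma~\ref{lem:dust}, the compact planar set $(F\cap U)\cup\{x\}$ is totally disconnected. So there is a simple closed curve $\gamma$ in the interior of $U$ which surrounds $x$ and misses $F$ (Zoretti's theorem; see \cite[Chapter VI]{Why}). Thicken $\gamma$ to a ring $R\subset U$ which misses $F\cup\{x\}$. Choose $j$ so large that $Q_j\cap R=\varnothing$ and all level-$j$ tiles meeting $\gamma$ lie in the interior of $R$. These tiles are plain.

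The curve $\gamma$ is homotopic in $R$ to a closed walk in the dual graph of these tiles. The walk decomposes into simple cycles, and at least one of them is essential in $R$. We thus obtain distinct plain tiles $T_1,\ldots,T_p$ forming a cyclic chain around $R$, each entered through one side and left through another.

At level $j+k$, each $T_i$ is an $N^k\times N^k$ grid. Join its two chosen sides by $N^k$ disjoint chains of subtiles. Use rows if the sides are opposite, and nested L-shaped chains if they are adjacent. Each chain has fewer than $2N^k$ subtiles. Since $R$ is orientable, the chains keep their order and close up after one circuit.

Draw a curve along each closed chain, avoiding vertices and crossing only the edges between consecutive subtiles. This gives $N^k$ simple closed curves separating the boundary circles of $R$. Each meets at most $2pN^k$ tiles, and no tile meets two of them. By \eqref{eq:cs},
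\[ m_{j+k}(R)\geqslant \frac1{2p}, \qquad k\geqslant0. \]
The finitely many earlier moduli are positive. So Axiom 0 holds, and $\RR$ is conformal by Fact~\ref{fact:zero}.

(2) Let $X$ be a surface which has a copy $t$ of $t_g$ embedded in its interior. For example, glue two copies of $t_g$ along their boundaries. Choose a ring $R$ such that the two ends of $t$ lie in different components of $X\setminus R$.

Each crossing of $t$ at level $k$ carries an arc from one end of $t$ to the other which, except at its endpoints, meets only the $L^k$ tiles of the crossing. A subarc lies in $R$ and joins its boundary circles. Distinct crossings have no tile in common, so \eqref{eq:cs} gives
\begin{equation}\label{eq:upper}
M_k(R)\leqslant \frac{L^k}{c_k(g)} \qquad\text{whenever } c_k(g)>0.
\end{equation}
Thus $\liminf_k M_k(R)=0$, and Axiom (I) fails.
\end{proof}

Part (2) is the mechanism behind Thurston obstructions: there are too many short curves in parallel. The next example shows that their number at the first level does not settle the matter.

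\begin{exa}
Let $S=\{g\}$, $L=3$ and $\Sigma=\{1,2,3\}\times\{1,\ldots,P\}$, ordered lexicographically, and let $g|_\sigma=ggg$ always. If $g$ fixes every letter, then $c_k(g)=(3P)^k$, and the rule is not conformal for $P\geqslant2$. Suppose instead that $(i,p)\cdot g=(i+1,p)$ for $i\leqslant2$, and that $(3,p)\cdot g$ is undefined. Then $c_1(g)=2P$. However, $ggg$ is defined on no letter, so $c_2(g)=0$. This rule is conformal however large $P$ is.
\end{exa}

\section{Further study on the level-$k$ graphs}

We now look for automata whose crossings survive only as long as a computation does. The difficulty is that a crossing must be tested afresh at every level while all earlier tests are still in progress, and that lanes may not cross. Both points are handled by re-encoding the entire row of tiles whenever a symbol has to be remembered.

\begin{de}
A \emph{program} over a finite alphabet $\Gamma$ is a finite directed graph with a non-empty edge set $\Lambda$. Each edge is labelled $\operatorname{push}_i(a)$ or $\operatorname{pop}_i(a)$, where $i\in\{1,2\}$ and $a\in\Gamma$. A directed path is executed on two initially empty stacks as follows.
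\begin{itemize}
\item $\operatorname{push}_i(a)$ puts $a$ on top of stack $i$.
\item If stack $i$ is non-empty, $\operatorname{pop}_i(a)$ is allowed only when $a$ is on top, and it removes that symbol.
\item If stack $i$ is empty, $\operatorname{pop}_i(a)$ is allowed and changes nothing.
\end{itemize}
The path is \emph{legal} if all its steps are allowed.
\end{de}

\begin{prop}\label{prop:sim}
From any program one can compute an ordered automaton with $\#S=12$ and a distinguished element $n\in S$ such that, for every $k\geqslant1$:
\begin{enumerate}[(1)]
\item if there is a legal path of length $k$, then $c_k(n)\geqslant(2L)^k$;
\item if there is none, then $c_{k+1}(g)=0$ for all $g\in S$.
\end{enumerate}
\end{prop}

\noindent\textbf{Construction of the automaton}. Let $S=\{n\}\cup S_0\cup S_1\cup S_2$, where
\[ S_0=\{s_0,u_0,z_0\}, \qquad S_i=\{s_i,u_i,v_i,z_i\}\quad(i=1,2). \]
Choose an integer $M$ large enough that we can number the vertices of the program by elements of $\{0,\ldots,M\}$ and fix an injection $\kappa:S\times\Gamma\to\{0,\ldots,M\}$. For $i\in\{1,2\}$, $a\in\Gamma$ and $g\in S_i\cup\{n\}$, define the \emph{codeword}
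\[ E_{i,a}(g)=s_i\,u_i^{\kappa(g,a)}\,v_i\,u_i^{M-\kappa(g,a)}\,z_i . \]
We apply $E_{i,a}$ to words letter by letter.

Put $L=2M+7$ and $B=\{*,0,1,\ldots,M\}$, ordered as written. The alphabet is
\[ \Sigma=\Lambda\times B\times B\times\{1,\ldots,2L\}, \]
ordered lexicographically after choosing any order on $\Lambda$. The last coordinate is never changed. It only multiplies the number of lanes.

Let $\sigma=(\lambda,b,c,p)$, where the edge $\lambda$ goes from $q$ to $q'$ and operates on stack $i$ with symbol $a$. We specify $\sigma\cdot g$ together with a word called the \emph{core}. Coordinates which are not mentioned stay fixed. In all cases not listed, $\sigma\cdot g$ is undefined.
\begin{enumerate}[(a)]
\item The element $s_0$ changes $b=*$ to $0$. The element $u_0$ changes $b\in\{0,\ldots,M-1\}$ to $b+1$. The element $z_0$ changes $b=q$ to $*$. Their cores are empty.
\item Each $g\in S_{3-i}$ fixes $\sigma$ and has core $g$.
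\item If $\lambda$ is a push, each $g\in S_i\cup\{n\}$ fixes $\sigma$ and has core $E_{i,a}(g)$.
\item Suppose that $\lambda$ is a pop. Then $n$ fixes $\sigma$. The element $s_i$ changes $c=*$ to $0$, the element $u_i$ changes $c\in\{0,\ldots,M-1\}$ to $c+1$, and $z_i$ changes $c=M$ to $*$. These four cores are empty. If $c=\kappa(h,a)$ for some $h\in S_i\cup\{n\}$, then $v_i$ fixes $\sigma$ and has core $h$.
\end{enumerate}
Finally, set
\begin{equation}\label{eq:section}
g|_\sigma=(\text{core})\;s_0u_0^{q'}z_0\;n\cdots n,
\end{equation}
with as many letters $n$ at the end as make the length $L$. There are at least two of them, since a core has length at most $M+3$.

For fixed $\lambda$, each $g$ acts on one of the coordinates $b,c$ by a strictly increasing partial map and leaves the other coordinates alone. Hence $\sigma\mapsto\sigma\cdot g$ is strictly increasing, and we have an ordered automaton.

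For a word $w$ over $S$, let $w^{(i)}$ be the word obtained by deleting all letters outside $S_i$. We write stack contents with the top on the right. For $i=1,2$, define sets of words over $S_i$ by letting $\LL_i(\varnothing)$ consist of the empty word, and
\[ \LL_i(\alpha a)=\bigl\{E_{i,a}(y):\ y \text{ is a word over } S_i\cup\{n\} \text{ containing } n,\ \ y^{(i)}\in\LL_i(\alpha)\bigr\}. \]
Every word in $\LL_i(\alpha a)$ is non-empty.

\begin{lemma}\label{lem:stack}
Let $\xi=\sigma_1\cdots\sigma_k$ with $\sigma_j=(\lambda_j,b_j,c_j,p_j)$. If $\xi\cdot n$ is defined, then $\lambda_1\cdots\lambda_k$ is a legal path. Conversely, if it is a legal path and all $b_j$ and $c_j$ equal $*$, then $\xi\cdot n$ is defined.
\end{lemma}
\begin{proof}
For $w=g_1g_2\cdots g_r$ with $\sigma\cdot w$ defined, put
\[ w|_\sigma=g_1|_\sigma\;\,g_2|_{\sigma\cdot g_1}\;\cdots\;g_r|_{\sigma\cdot g_1\cdots g_{r-1}}. \]
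Then \eqref{eq:rec} holds with $w$ in place of $g$. Set $w_0=n$ and $w_{j+1}=w_j|_{\sigma_{j+1}}$ as long as this makes sense. Thus $\xi\cdot n$ is defined if and only if $\sigma_{j+1}\cdot w_j$ is defined for all $0\leqslant j<k$.

We prove by induction that whenever $w_j$ exists, $\lambda_1\cdots\lambda_j$ is a legal path and the following hold, where $\alpha_1,\alpha_2$ are the stacks after this path.
\begin{enumerate}[(i)]
\item The word $w_j$ contains $n$.
\item If $j\geqslant1$, then $w_j^{(0)}$ is a positive power of $s_0u_0^{q}z_0$, where $q$ is the terminal vertex of $\lambda_j$.
\item $w_j^{(i)}\in\LL_i(\alpha_i)$ for $i=1,2$.
\end{enumerate}
Along the way we check that $w_{j+1}$ exists whenever $\lambda_{j+1}$ continues the path legally and $b_{j+1}=c_{j+1}=*$. This gives the converse statement.

The case $j=0$ is clear. Assume the claims for $j$, write $\sigma_{j+1}=(\lambda,b,c,p)$, and let $\lambda$ operate on stack $i$ with symbol $a$. Only letters of $S_0$ read or change $b$, and only letters of $S_i$ read or change $c$. So the two coordinates can be examined separately.

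If $j=0$ there is no condition on $b$. If $j\geqslant1$, then by (ii) and (a) the word $w_j^{(0)}$ can be applied exactly when $b=*$ and $\lambda$ starts at $q$. If $w_{j+1}$ exists, it satisfies (i) and (ii) by \eqref{eq:section}, since no core contains a letter of $S_0$. By (b) we also have $w_{j+1}^{(3-i)}=w_j^{(3-i)}$. It remains to treat stack $i$.

\textbf{Case 1}. \emph{$\lambda$ is a push.} There is no condition on $c$. Let $y$ be the word formed by the letters of $w_j$ in $S_i\cup\{n\}$. It contains $n$, and $y^{(i)}=w_j^{(i)}$. By (c), $w_{j+1}^{(i)}=E_{i,a}(y)\in\LL_i(\alpha_ia)$.

\textbf{Case 2}. \emph{$\lambda$ is a pop and $\alpha_i$ is empty.} The step is allowed. The word $w_j^{(i)}$ is empty, so there is no condition on $c$. By (d), $w_{j+1}^{(i)}$ is empty too.

\textbf{Case 3}. \emph{$\lambda$ is a pop and $\alpha_i=\alpha a'$.} Now $w_j^{(i)}=E_{i,a'}(y)$, where $y$ is non-empty and $y^{(i)}\in\LL_i(\alpha)$. This word begins with $s_i$, which forces $c=*$. Starting from $c=*$, the codeword $E_{i,a'}(h)$ reaches its letter $v_i$ with $c=\kappa(h,a')$. Since $\kappa$ is injective, $v_i$ can then be applied if and only if $a'=a$. In that case its core is $h$, and the rest of the codeword returns $c$ to $*$. So $w_j^{(i)}$ can be applied exactly when $c=*$ and the pop is allowed. The cores then spell $y$, which gives $w_{j+1}^{(i)}=y^{(i)}\in\LL_i(\alpha)$.

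This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
By Lemma~\ref{lem:cross}, $c_k(g)$ is the number of $\xi\in\Sigma^k$ for which $\xi\cdot g$ is defined. Given a legal path of length $k$, take all $b_j=c_j=*$ and choose $p_1,\ldots,p_k$ freely. Lemma~\ref{lem:stack} gives $c_k(n)\geqslant(2L)^k$.

If there is no legal path of length $k$, the same lemma shows that $n$ is defined nowhere on $\Sigma^k$. Every word $g|_\sigma$ contains $n$, so by \eqref{eq:rec} no $g$ is defined anywhere on $\Sigma^{k+1}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}}

A Turing machine is \emph{immortal} if it runs forever from some configuration. Here the state and the entire two-sided infinite tape may be chosen freely.

\begin{fact}[Hooper \cite{Hoo}]\label{fact:hooper}
It is undecidable whether a Turing machine is immortal.
\end{fact}

Kari \cite{Kari} also used Hooper's theorem, to prove that the tiling problem in the hyperbolic plane is undecidable; see Margenstern \cite{Mar} for another proof. The words $w_0,w_1,\ldots$ of Lemma~\ref{lem:stack} may be viewed as the rows of such a tiling. For undecidability results on functionally recursive groups, see Bartholdi and Mitrofanov \cite{BM}.

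\begin{lemma}\label{lem:tm}
From a Turing machine one can compute a program which has legal paths of every length if and only if the machine is immortal.
\end{lemma}
\begin{proof}
We may assume that the machine has at least one transition and that each transition moves the head. Let $\Gamma$ be the tape alphabet. The program has vertices $(r,a)$ and $(r,a)'$ for each state $r$ and each $a\in\Gamma$.

Suppose that on reading $a$ in state $r$ the machine writes $a'$, enters the state $r'$ and moves right. We add an edge from $(r,a)$ to $(r,a)'$ labelled $\operatorname{push}_1(a')$. For each $e\in\Gamma$ we add an edge from $(r,a)'$ to $(r',e)$ labelled $\operatorname{pop}_2(e)$. For a move to the left we interchange the two stacks.

The stacks hold the visited cells to the left and to the right of the head. A pop from an empty stack reads a cell which has not been visited, and the initial content of such a cell is arbitrary. Hence infinite legal paths starting at an unprimed vertex correspond to infinite runs of the machine. A legal path starting at a primed vertex begins with a pop from an empty stack, and this step can be dropped. Finally, initial segments of legal paths are legal. By K\"onig's lemma, there is an infinite legal path exactly when there are legal paths of every length.
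\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Given a Turing machine, compute the program of Lemma~\ref{lem:tm}, the automaton $\A$ of Proposition~\ref{prop:sim}, and the rule $\RR(\A)$. This rule has one edge type, $16$ plain types and $12$ cable types. By Theorem~\ref{thm:1} it has bounded valence and can be realized with mesh approaching $0$.

If the machine is immortal, then $c_k(n)/L^k\geqslant2^k$ for all $k$, and $\RR(\A)$ is not conformal by Theorem~\ref{thm:1}(2). Otherwise there is a $k$ with $c_{k+1}(g)=0$ for all $g\in S$, and $\RR(\A)$ is conformal by Theorem~\ref{thm:1}(1). An algorithm for conformality would therefore contradict Fact~\ref{fact:hooper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The machines which are not immortal can be enumerated, by searching for a $k$ such that the program has no legal path of length $k$. If the non-conformal rules could be enumerated, then by the preceding proof so could the immortal machines. Immortality would then be decidable, contrary to Fact~\ref{fact:hooper}. A system of obstructions as in the statement would provide such an enumeration, since one could test all pairs consisting of a rule and a candidate obstruction.
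\end{proof}

\section{Further remarks}

\begin{remark}
The result does not depend on quantifying over all surfaces. In the conformal case our proof applies to every surface. In the other case conformality already fails in the interior of the single tile type $t_n$. Indeed, by \eqref{eq:section} the next-to-last tile of each lane has type $n$, and it misses $\partial t_n$. So the proof of Theorem~\ref{thm:1}(2) applies to $X=\RR(t_n)$.
\end{remark}

\begin{remark}
Among the conformal rules constructed in Section 4, the first level without crossings is not bounded by any computable function of the size of the rule. Otherwise, inspecting that level would decide immortality. By \eqref{eq:upper}, a fixed ring satisfies $M_k(R)\leqslant2^{-k}$ at every level $k$ for which the program still has a legal path. Thus the moduli of a conformal rule may obey an exponentially decreasing bound for an uncomputably long time. This contrasts with the fractal squares in \cite{Xiao}, where two levels suffice to count the components.
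\end{remark}

\begin{remark}
Our subdivision complexes are not surfaces, so there is no conflict with the decidability theorem of \cite{BBY}. Nor do we claim that our rules come from groups, and the results say nothing about the truth of Cannon's conjecture. They show that a proof of conformality for a class of rules must use some special feature of that class, as no effective criterion covers them all.
\end{remark}

We have not tried to minimize the number $28$. Also, within our family it is the conformal rules that can be enumerated, which suggests a further question.

\begin{question}
Is conformality decidable for rules with a single tile type? Is the set of all conformal rules with bounded valence and mesh approaching $0$ recursively enumerable?
\end{question}

\end{document}
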